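\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cay}{\operatorname{Cay}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A Short Proof of Regularity for Contracting Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eike and Zalloum proved that the $D$-super-contracting geodesic words of a finitely generated group form a regular language, for every $D$ and every finite symmetric generating set. We give a short proof from the definitions, without cone types or the Morse property. It rests on one inequality for closest point projections, which also shows that subsegments of a $D$-contracting geodesic are $10D$-contracting.
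\end{abstract}

\maketitle

\section{Introduction}

In a hyperbolic group, a finite automaton can decide whether a word is geodesic, whichever finite generating set is used. This is a theorem of Cannon \cite{Cannon}. It fails for general groups, and even for virtually abelian ones \cite[Section 4]{NS}. Eike and Zalloum \cite{EZ} showed that it survives in every finitely generated group, provided that one keeps only the geodesics which behave like those of a hyperbolic space.

The relevant behaviour is contraction. A geodesic is \emph{$D$-contracting} when each ball that misses it projects to a set of diameter at most $D$, and it is \emph{$D$-super-contracting} when all its subsegments are $D$-contracting. The two conditions differ only in the constant.

\begin{theorem}[{compare \cite[Theorem 1.1]{EZ}}]\label{thm:subsegments}
In a proper geodesic metric space, every $D$-contracting geodesic is $10D$-super-contracting.
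\end{theorem}

Our purpose is to give a simpler proof of the main theorem of \cite{EZ}.

\begin{theorem}[{\cite[Theorem 1.2]{EZ}}]\label{thm:main}
For every group $G$ with a finite symmetric generating set $A$, and every $D\geq 0$, the set $L_D$ of words labelling $D$-super-contracting geodesics in $\cay(G,A)$ is a regular language.
\end{theorem}

The proof in \cite{EZ} adapts Cannon's method. An induction on word length shows that the cone type of a word is determined by its tail and its local contracting type. This requires three quoted lemmas on Morse geodesics, and a case analysis of projections to a geodesic whose last edge may destroy contraction. Cordes, Russell, Spriano and Zalloum \cite{CRSZ} also use cone types for their analogous theorem on Morse local-to-global groups.

We instead describe the words that are \emph{not} in $L_D$. Such a word has either a subword of length at most $5D+2$ that is not in $L_D$, or a prefix with a shortcut staying within distance $2D+1$. Both defects can be detected by an automaton. The geometry needed for this dichotomy comes from the inequality
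\[
d(x,p)+d(p,q)\leq d(x,q)+2D,
\]
where $p$ is a projection of $x$ to a $D$-contracting geodesic and $q$ is any point of that geodesic. We prove it by showing that the supremum $M$ of the error satisfies $M\leq D+M/2$. The only results used without proof are the elementary closure properties of regular languages.

Several ingredients come from earlier work. With a different constant, the inequality is due to Bestvina and Fujiwara \cite[Lemma 3.6]{BF}, who assume that projections coarsely decrease distances. Our proof begins as theirs does, and the supremum argument removes that assumption. Bounding a maximum in terms of itself is familiar from the Morse lemma \cite[Theorem III.H.1.7]{BH}. The inequality also appears, with error $14D+2$, in \cite[Section 4]{EZ}, but is not used there for regularity. Corollary \ref{cor:jumps} repeats a calculation from the same section. Lemma \ref{lem:gluing} is a form of the locality of contraction, which is implicit in \cite{EZ} and which Sisto and Zalloum \cite[Proposition 4.2]{SZ} prove for quasi-geodesics, also by way of bounded jumps. Detecting non-geodesics by nearby shortcuts is the falsification by fellow traveller method of Neumann and Shapiro \cite[Proposition 4.1]{NS}, and we implement it with a word difference automaton as in \cite[Chapter 2]{WP}.

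There are three further sections.

Section \ref{sec:geometry} contains the inequality and its geometric consequences.

Section \ref{sec:language} deduces Theorem \ref{thm:main}.

Section \ref{sec:subsegments} proves Theorem \ref{thm:subsegments}, which is not needed for Theorem \ref{thm:main}.

\section{Projections to contracting geodesics}\label{sec:geometry}

Fix a proper geodesic metric space $X$ and a real number $D\geq0$. A geodesic $\gamma$ is an isometric embedding of a closed interval, which we identify with its image. We write $\gamma[s,t]$ for its subsegment from $\gamma(s)$ to $\gamma(t)$, and $B(x,r)$ for the closed ball of radius $r$ about $x$. When $X$ is a graph, centres of balls and endpoints of subsegments need not be vertices.

\begin{definition}[projection]
For a geodesic $\gamma$ and $x\in X$, let $\pi_\gamma(x)$ be the set of points of $\gamma$ closest to $x$. This set is nonempty because $X$ is proper. For $B\subseteq X$, put $\pi_\gamma(B)=\bigcup_{x\in B}\pi_\gamma(x)$.
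\end{definition}

\begin{definition}[contracting, super-contracting]
A geodesic $\gamma$ is \emph{$D$-contracting} if $\diam\pi_\gamma(B)\leq D$ whenever $B$ is a closed ball that misses $\gamma$. It is \emph{$D$-super-contracting} if each of its subsegments is $D$-contracting.
\end{definition}

The key lemma says that a detour through the projection costs at most $2D$.

\begin{lemma}\label{lem:key}
Let $\gamma$ be a $D$-contracting geodesic. For all $x\in X$, $p\in\pi_\gamma(x)$ and $q\in\gamma$,
\[
d(x,p)+d(p,q)\leq d(x,q)+2D.
\]
\end{lemma}

\begin{proof}
Fix $q\in\gamma$ and $R>0$. Let $M$ be the supremum of
\[
\Delta(x,p)=d(x,p)+d(p,q)-d(x,q)
\]
over $x\in B(q,R)$ and $p\in\pi_\gamma(x)$. It is finite, since $0\leq\Delta(x,p)\leq 2d(x,p)\leq 2R$. It suffices to show that $\Delta(x,p)\leq D+M/2$ for each such pair, since then $M\leq 2D$ for every $R$.

If $x\in\gamma$, then $\Delta(x,p)=0$. Otherwise take $0<r<d(x,p)$. Let $x'$ be the point at distance $r$ from $x$ on a geodesic from $x$ to $q$, and let $p'\in\pi_\gamma(x')$. The ball $B(x,r)$ misses $\gamma$, so $d(p,p')\leq D$. Since $d(p',q)-d(x',q)\leq d(x',p')$ and $x'\in B(q,R)$, we have
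\[
2\bigl(d(p',q)-d(x',q)\bigr)\leq\Delta(x',p')\leq M.
\]
Hence
\[
r+d(p,q)-d(x,q)=d(p,q)-d(x',q)\leq D+M/2.
\]
Now let $r$ tend to $d(x,p)$.
\end{proof}

\begin{corollary}[fellow travelling]\label{cor:fellow}
Let $\gamma\colon[0,n]\to X$ be a $D$-contracting geodesic and let $t\in[0,n]$. If $d(x,\gamma(0))\leq t$ and $d(x,\gamma(n))\leq n-t+1$, then $d(x,\gamma(t))\leq 2D+1$.
\end{corollary}

\begin{proof}
Let $\gamma(s)\in\pi_\gamma(x)$ and $h=d(x,\gamma(s))$. Lemma \ref{lem:key} with $q=\gamma(0)$ gives $h+s-t\leq 2D$, and with $q=\gamma(n)$ it gives $h+t-s\leq 2D+1$. Thus $d(x,\gamma(t))\leq h+|s-t|\leq 2D+1$.
\end{proof}

\begin{corollary}[bounded jumps]\label{cor:jumps}
Let $\sigma$ be a subsegment of a $D$-contracting geodesic $\gamma$, let $p\in\pi_\gamma(x)$, and let $u$ be the point of $\sigma$ closest to $p$. Then $\pi_\sigma(x)\subseteq B(u,2D)$.
\end{corollary}

\begin{proof}
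If $q\in\pi_\sigma(x)$, then $u$ lies between $p$ and $q$ on $\gamma$. By Lemma \ref{lem:key},
\[
d(x,p)+d(p,u)+d(u,q)-2D\leq d(x,q)\leq d(x,u)\leq d(x,p)+d(p,u).\qedhere
\]
\end{proof}

It follows that super-contracting segments with a long overlap can be glued without changing the constant.

\begin{lemma}[gluing]\label{lem:gluing}
Let $\gamma\colon[0,n]\to X$ be a geodesic, and let $b,c\in[0,n]$ satisfy $c-b>5D$. If $\gamma[0,c]$ and $\gamma[b,n]$ are $D$-super-contracting, then so is $\gamma$.
\end{lemma}

\begin{proof}
Let $B$ be a ball that misses a subsegment $\sigma$ of $\gamma$. Take $x,y\in B$ and points $\gamma(s)\in\pi_\sigma(x)$, $\gamma(t)\in\pi_\sigma(y)$ with $s\leq t$. We must show that $t-s\leq D$. Note that a projection to $\sigma$ remains a projection to any subsegment of $\sigma$ containing it.

If $t\leq c$ or $s\geq b$, then $\gamma[s,t]$ is $D$-contracting and misses $B$, so $t-s\leq D$.

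Otherwise $s<b<c<t$. Put $\mu=\gamma[b,c]$. Corollary \ref{cor:jumps}, applied to the $D$-contracting geodesics $\gamma[s,c]$ and $\gamma[b,t]$, gives
\[
\pi_\mu(x)\subseteq B(\gamma(b),2D)\quad\text{and}\quad\pi_\mu(y)\subseteq B(\gamma(c),2D).
\]
But $\mu$ is $D$-contracting and misses $B$, so $c-b\leq 2D+D+2D$, a contradiction.
\end{proof}

\section{Super-contracting geodesics form a regular language}\label{sec:language}

Now let $X=\cay(G,A)$, with edges of length one, and let $e$ be the identity of $G$. Write $A^\star$ for the set of words over $A$. A word $w$ has length $|w|$, represents an element $\overline w\in G$, and labels a path from $e$ to $\overline w$. The language $L_D$ contains the empty word. It is closed under taking (contiguous) subwords, because $G$ acts on $X$ by isometries that preserve labels.

\begin{definition}[regular language]
A subset of $A^\star$ is \emph{regular} if, for some finite directed graph with edges labelled by $A$, it is the set of labels of the paths from a given vertex to a given set of vertices.
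\end{definition}

Finite languages and $A^\star$ are regular, and regularity is preserved by finite unions, concatenations and complements \cite[Chapter 1]{WP}.

\begin{definition}[the two obstructions]
Put $m=\lfloor 5D\rfloor+1$, and let $F$ be the set of words of length at most $m+1$ that are not in $L_D$.

For $a\in A$, let $R_a$ be the set of words $v=a_1\cdots a_n$, with $n\geq0$, for which there are $x_0,\dots,x_n\in G$ such that $x_0=e$, $x_n=\overline{va}$ and
\begin{equation}\label{eq:shortcut}
d(x_{i-1},x_i)\leq 1,\qquad d(x_i,\overline{a_1\cdots a_i})\leq 2D+1\qquad(1\leq i\leq n).
\end{equation}
\end{definition}

The sequence $(x_i)$ is a shortcut for $va$, since it reaches $\overline{va}$ in $n$ steps rather than $n+1$. These two obstructions account for every word outside $L_D$.

\begin{proposition}\label{prop:complement}
$\displaystyle A^\star\setminus L_D=A^\star FA^\star\;\cup\;\bigcup_{a\in A}R_a\,a\,A^\star$.
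\end{proposition}

We first explain why this gives the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $F$ is finite, it is enough to see that each $R_a$ is regular. Form the finite graph with vertex set $G\cap B(e,2D+1)$ and with an edge labelled $b\in A$ from $g$ to $h$ whenever $d(g,bh)\leq1$. The substitution $x_i=\overline{a_1\cdots a_i}\,g_i$ turns \eqref{eq:shortcut} into
\[
d(g_{i-1},a_ig_i)\leq1,\qquad d(g_i,e)\leq 2D+1,
\]
and turns the endpoint conditions into $g_0=e$ and $g_n=a$. So $R_a$ is the set of labels of the paths from $e$ to $a$ in this graph.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complement}]
Words in $F$ are not in $L_D$, and words in $R_a\,a$ are not even geodesic. Since $L_D$ is closed under subwords, it contains no word of the right-hand side.

Conversely, let $w\notin L_D$, and let $va$, with $a\in A$, be its shortest prefix outside $L_D$. Then $v\in L_D$. Put $n=|v|$.

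\emph{Case 1: $va$ is not geodesic.} Then $d(e,\overline{va})\leq n$, so there are elements $e=x_0,x_1,\dots,x_n=\overline{va}$ of $G$, not necessarily distinct, with $d(x_{i-1},x_i)\leq1$. They satisfy $d(x_i,e)\leq i$ and $d(x_i,\overline v)\leq n-i+1$. Corollary \ref{cor:fellow}, applied to the path labelled $v$, gives \eqref{eq:shortcut}. Thus $v\in R_a$ and $w\in R_a\,a\,A^\star$.

\emph{Case 2: $va$ is geodesic.} If $n\leq m$, then $va\in F$. Otherwise let $u$ consist of the last $m$ letters of $v$. The subwords $v$ and $ua$ of $va$ overlap in length $m>5D$, so $ua\in L_D$ would imply $va\in L_D$ by Lemma \ref{lem:gluing}. Hence $ua\in F$. Either way, $w\in A^\star FA^\star$.
\end{proof}

\section{Contraction passes to subsegments}\label{sec:subsegments}

We return to an arbitrary proper geodesic metric space. Theorem \ref{thm:subsegments} is proved in \cite{EZ} with the constant $54D+10$, following \cite[Lemma 3.2]{BF}. Lemma \ref{lem:key} shortens that argument too.

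\begin{proof}[Proof of Theorem \ref{thm:subsegments}]
Let $\gamma$ be $D$-contracting, and choose $p_x\in\pi_\gamma(x)$ for each $x\in X$. For all $x,y\in X$ we have
\begin{equation}\label{eq:lipschitz}
d(p_x,p_y)\leq d(x,y)+2D.
\end{equation}
Indeed, by symmetry we may assume that $d(y,p_y)\leq d(x,p_x)$, and then Lemma \ref{lem:key} gives $d(p_x,p_y)\leq d(x,p_y)-d(x,p_x)+2D\leq d(x,y)+2D$.

Let $B$ be a ball with centre $z$ that misses a subsegment $\sigma$ of $\gamma$. Write $u_x$ for the point of $\sigma$ closest to $p_x$, and put $\ell=d(p_z,u_z)$. We claim that
\[
d(p_z,p_x)\leq \ell+3D\qquad\text{for all }x\in B.
\]
If $d(z,x)\leq\ell$, this follows from \eqref{eq:lipschitz}. Otherwise take $y$ on a geodesic from $z$ to $x$ with $d(y,x)=\ell$. Since $u_z\notin B$, we have $d(z,y)<d(z,u_z)-\ell\leq d(z,p_z)$. So $d(p_z,p_y)\leq D$ by contraction, while $d(p_y,p_x)\leq\ell+2D$ by \eqref{eq:lipschitz}. This proves the claim.

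For $x\in B$, either $u_x=u_z$, or the points $p_z,u_z,u_x,p_x$ lie in this order along $\gamma$. In both cases $d(u_z,u_x)\leq3D$. Corollary \ref{cor:jumps} now gives $\pi_\sigma(B)\subseteq B(u_z,5D)$, so $\sigma$ is $10D$-contracting.
\end{proof}

\end{document}
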